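\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\begin{center}
{\Large\bf Explicit and elementary solutions\\[2mm] for the $\Lambda$-FRW Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

{\it\noindent The Friedmann equation with dust, radiation, curvature and a cosmological constant is usually solved implicitly, through elliptic integrals. For $\Lambda>0$ the scale factor is given here as an explicit function of cosmic time, by series which are proved to converge over the whole history, big bang included. The exact range of the plain late-time expansion is also found. It reaches the big bang in every flat or open model, and in no ever-expanding closed dust model. All cases in which the elliptic integrals reduce to elementary functions are then determined, for both signs of $\Lambda$. Besides the classical ones there is exactly one for each rational number between $1/4$ and $1/2$, the value $1/3$ being flat $\Lambda$CDM. The others are closed universes with positive densities of dust and radiation.}

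\vskip 0.5cm\noindent{\bf Running head}: Explicit $\Lambda$-FRW solutions

\section{INTRODUCTION}

Cosmological data call for a model in which radiation, cold matter and a cosmological constant act together, possibly with spatial curvature. Aldrovandi, Cuzinatto and Medeiros \cite{ACM} solved this $\Lambda\gamma CDM$ model by writing the time $t$ in terms of the scale factor $a$, with elliptic integrals of the first and third kinds. The other exact treatments \cite{CG,DS,Coq,DW} are parametric: $a$ is an elliptic function of conformal time, and $t$ is a further function of that parameter. Neither form gives $a(t)$. Nor does either form tell when the elliptic functions can be avoided. Elementary cases are reviewed in \cite{FJD}; the criterion in use is Chebyshev's theorem on binomial differentials \cite{CGLY}, which does not apply when all the sources are present.

The closest approach to an explicit solution is Starobinsky's late-time expansion \cite{Sta}, as developed by Wiseman and Withers \cite{WW}. They noted that for flat dust it converges back to the big bang. They left radiation out, and reported from examples, without proof, that curvature seems not to spoil the convergence.

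Both questions are answered here. We locate the singularities which limit that expansion. This proves the observation of \cite{WW} for open models, extends it to flat and open models with any amount of radiation, and disproves it for closed dust models. It also leads to a series valid at all times for any curvature. We then list all models for which $t(a)$ is elementary. The list contains an infinite family which, to our knowledge, has not appeared in cosmology. The tools for this part go back to Abel and Chebyshev \cite{Abel}, and its relation to the work of Lin and Wang \cite{LW} is explained where it arises.

Section \ref{s:out} fixes the notation, and Section \ref{s:late} gives the late-time coefficients. Section \ref{s:cx} continues the solution to complex time. The explicit solutions follow in Section \ref{s:exp}, from the simplest case to the general one. Section \ref{s:el} contains the classification.

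\section{GENERAL OUTLOOK}\label{s:out}

In the notation of \cite{ACM}, the equation to be solved is
\begin{equation}
\frac{\dot a^2}{a^2}=\frac{\Lambda c^2}{3}+\frac{\gamma c^2}{a^4}+\frac{Mc^2}{a^3}-\frac{\kappa c^2}{a^2},\qquad \kappa=0,\pm1,
\end{equation}
where $M\ge0$ measures the dust and $\gamma\ge0$ the radiation. If $\Lambda=0$ or $M=0$, the integral for $t(a)$ involves only the square root of a quadratic in $a$ or $a^2$, and is elementary. We therefore take $\Lambda\neq0$ and $M>0$. Let $a$ and $ct$ be measured in units of $L=\sqrt{3/|\Lambda|}$, and put
\begin{equation}
P(a)=a^4-ka^2+ma+r .
\end{equation}
The equation becomes
\begin{align}
\Lambda>0:&\quad (a\dot a)^2=P(a), & (k,m,r)&=(\kappa,\;M/L,\;\gamma/L^2);\label{pos}\\
\Lambda<0:&\quad (a\dot a)^2=-P(-a), & (k,m,r)&=(-\kappa,\;M/L,\;-\gamma/L^2).\label{neg}
\end{align}
A rescaling of $a$ replaces $(k,m,r)$ by $(\lambda^2k,\lambda^3m,\lambda^4r)$ and leaves $t$ unchanged, so we allow $k$ to be any real number. Since $m>0$,
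\begin{equation}\label{basic}
P(-s)<P(s)\quad\text{and}\quad \IM P(is)=ms>0\qquad\text{for } s>0 .
\end{equation}

Up to Section \ref{s:el} we take $\Lambda>0$, so that $r\ge0$. With $y=a\dot a$, the motion takes place on the curve $y^2=P(a)$ and obeys
\begin{equation}\label{flow}
\dot a=\frac ya,\qquad \dot y=\frac{P'(a)}{2a},\qquad dt=\omega\equiv\frac{a\,da}{y}.
\end{equation}
We call the model {\it ever-expanding} if $P>0$ on $(0,\infty)$, and then place the big bang at $t=0$.

\section{THE LATE-TIME SERIES}\label{s:late}

Put $x=1/a$ and
\begin{equation}
S(x)=\int_0^x\left[(1-ks^2+ms^3+rs^4)^{-1/2}-1\right]\frac{ds}{s},\qquad \xi=x\,e^{S(x)} .
\end{equation}
At large $|a|$, on the sheet $y\sim a^2$, one has $\omega=-d\xi/\xi$. Hence $\xi=e^{-t}/C$, with $C=\lim ae^{-t}$. For an ever-expanding model
\begin{equation}\label{C}
\ln C=\int_0^\infty\left[\frac1{1+s}-\frac{s}{\sqrt{P(s)}}\right]ds .
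\end{equation}
The function $\xi(x)$ is invertible near $x=0$. For large $\RE t$ we thus have
\begin{equation}\label{late}
a(t)=Ce^{t}F(e^{-t}),\qquad F(q)=1+\sum_{n\ge2}c_n\left(\frac qC\right)^n .
\end{equation}
Integrating by parts in $2\pi i\,c_n=\oint a\,\xi^{-n}d\xi$ gives Lagrange's formula
\begin{equation}\label{cn}
c_n=-\frac{1}{(n-1)\,n!}\,\frac{d^n}{dx^n}\,e^{-(n-1)S(x)}\Big|_{x=0}.
\end{equation}
Each $c_n$ is a polynomial in $k,m,r$ with rational coefficients:
\[
c_2=\frac k4,\quad c_3=-\frac m6,\quad c_4=-\frac r8,\quad c_5=\frac{km}{60},\quad c_6=\frac{kr}{32}-\frac{m^2}{144},\quad\dots
\]
Two limits serve as checks. {\bf (i)} For $m=r=0$ we get the de Sitter solution $a=1/\xi+k\xi/4$. {\bf (ii)} For $k=r=0$ we get $a=\xi^{-1}(1-m\xi^3/4)^{2/3}$ with $C^3=m/4$, which is the $\Lambda$CDM solution $m^{1/3}\sinh^{2/3}(3t/2)$.

\section{COMPLEX COSMIC TIME}\label{s:cx}

The range of (\ref{late}) is decided by the singularities of $a(t)$ at complex times. We find them for an ever-expanding model in six steps.

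\begin{enumerate}
\item {\it The roots.} The roots of $P$ add up to zero. None is positive and, by (\ref{basic}), none lies on the imaginary axis, except for a simple root at $0$ when $r=0$. There is therefore a root
\[
a_1=|a_1|e^{i\theta},\qquad 0<\theta<\pi/2 .
\]
The two roots other than $a_1,\bar a_1$ have a negative sum. They are either complex conjugates, or real and non-positive. So the open first quadrant contains exactly one root, and the open second quadrant at most one, counted with multiplicity. Define the time of the complex turning point $a_1$,
\begin{equation}\label{t1}
t_1=\int_0^{a_1}\frac{a\,da}{\sqrt{P(a)}},
\end{equation}
along the straight segment, with the principal square root near $a=0$.

\item {\it Continuation.} Continue (\ref{late}) from right to left along each line $\IM t={\rm const}$. The system (\ref{flow}) is holomorphic for $a\ne0$, and $\dot a/a$ is bounded on each set $|a|\ge\varepsilon$. The continuation can therefore stop only at a time at which $a\to0$. By holomorphic dependence on initial data, $a(t)$ is holomorphic on the whole set so reached. A line which does stop gives, read forwards, a trajectory which leaves $a=0$ and goes to infinity with $\arg a\to\IM t$.

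\item {\it Trajectories leaving $a=0$.} Near the origin, $\int_0^a\omega$ equals $\pm a^2/(2\sqrt r)$ if $r>0$, and $\pm\frac23a^{3/2}/\sqrt m$ if $r=0$, times a holomorphic factor $1+O(a)$. Hence exactly four trajectories leave the origin if $r>0$, in the directions $\pm1,\pm i$. Exactly three leave it if $r=0$, in the directions $1,e^{\pm2\pi i/3}$. A stopping time is an algebraic branch point, at which $a$ vanishes with exponent $1/2$ or $2/3$.

\item {\it The real trajectories.} The positive one is the physical solution, and starts at $t=0$. The negative one, present if $r>0$, stays bounded if $P$ has a negative root, and then gives no singularity. Otherwise it goes to $-\infty$. By (\ref{basic}) it is slower than the positive one, so $a\simeq-C_-e^{\sigma}$ with $0<C_-<C$, where $\sigma$ is the time elapsed since $a=0$. It corresponds to a singularity at $q=e^{-t}=-C/C_-<-1$.

\item {\it The complex trajectories.} They are conjugate, so consider the upper one. From (\ref{flow}), $d^2(a^2)/d\sigma^2=4a^2-2k+m/a$. The real function $V=-\IM a^2$ thus satisfies
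\[
\ddot V=4V+m\,\frac{\IM a}{|a|^2},\qquad V(0)=\dot V(0)=0,
\]
the last condition because $y$ has a real limit at $\sigma=0$. Since $1/a$ is integrable there,
\begin{equation}\label{V}
V(\sigma)=\frac m2\int_0^\sigma\sinh\big(2(\sigma-s)\big)\,\frac{\IM a(s)}{|a(s)|^2}\,ds .
\end{equation}
Initially $\IM a>0$. At a first time at which $\IM a$ vanished, $V$ would be zero, whereas (\ref{V}) would be positive. The trajectory therefore exists for all $\sigma>0$ and stays in the open second quadrant. Moreover $Ve^{-2\sigma}$ is positive and increasing, by (\ref{V}). Hence $|a|\to\infty$, necessarily on the sheet $y\sim a^2$, and $a\simeq C_*e^\sigma$ with $\IM C_*^2<0$. The trajectory is thus the line which stops at $t_*=\ln(C_*/C)$, and
\begin{equation}\label{angle}
\pi/2<\IM t_*<\pi .
\end{equation}

\item {\it The value of $t_*$.} Let $I$ be the path $a=is$, $y=-\sqrt{P(is)}$, $s>0$. The principal root is continuous here, by (\ref{basic}). Near the origin $I$ lies on the sheet opposite to the physical one, while at infinity it lies on the physical sheet $y\sim a^2$.

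Above the first quadrant the curve is a double cover with one branch point, and is simply connected. There $t=\int\omega$ is single-valued, and the exchange of sheets acts as $t\to2t_1-t$. Along $I$, therefore, $t$ starts from $2t_1$ and ends as $\ln(a/C)+o(1)$.

Above $\{\RE a\le0,\ \IM a>0\}$ each component of the curve is again simply connected, by step 1. The path $I$ and the upper trajectory end on the same sheet. They also start on the same sheet: for $r>0$ both have $y\to-\sqrt r$, and for $r=0$ the region contains no branch point. Thus $2t_1+\sigma=\ln(a/C)+o(1)$ along the trajectory, that is, $t_*=2t_1$.
\end{enumerate}

We shall use the transfer theorem of singularity analysis \cite[Sec.\ VI.5]{FS}. Suppose a function is holomorphic in a disc of radius larger than $R$, cut radially outwards from finitely many points $q_j$ with $|q_j|=R$, and is $O(|q-q_j|^{1/2})$ at each of them. Then its Taylor coefficients are $O(n^{-3/2}R^{-n})$. Collecting the steps, we have proved:

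\begin{theorem}\label{T1}
For an ever-expanding model, $F$ is holomorphic in the $q$-plane cut radially outwards from the branch points $1$, $e^{-2t_1}$, $e^{-2\bar t_1}$ and, if $P$ has no real root, from one further point $q<-1$. All cuts but the first lie in $\RE q<0$. For real $t$, the series (\ref{late}) converges absolutely if $t\ge t_c$ and diverges if $t<t_c$, where
\begin{equation}
t_c=\max\,(0,\;2\RE t_1).
\end{equation}
\end{theorem}

In words, the complex turning point reflects the big bang to the time $2t_1$. The series reaches the real big bang unless that image lies to its future.

\section{EXPLICIT SOLUTIONS WITH $\mathbf{\Lambda>0}$}\label{s:exp}

We need the sign of $\RE t_1$. The computation below holds for real $k$ and $r$ of either sign, whenever $a_1$ is the only root in the open first quadrant. Write
\[
t_1=\int_0^1 J(s)\,ds,\qquad J(s)=\frac{a_1^2\,s}{\sqrt{P(sa_1)}} .
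\]
The imaginary part of $s^2/J^2=P(sa_1)/a_1^4$ is a polynomial in $s$ of degree at most two, and it vanishes at $s=1$. Its constant and quadratic coefficients then give
\begin{gather}
\IM\frac{P(sa_1)}{a_1^4}=-\frac{(1-s)\sin2\theta}{|a_1|^4}\,\ell(s),\qquad \ell(s)=2r\cos2\theta+k|a_1|^2s,\label{ell}
\end{gather}
and its vanishing at $s=1$ reads
\begin{equation}\label{root}
m|a_1|\sin3\theta=\left(k|a_1|^2-2r\cos2\theta\right)\sin2\theta .
\end{equation}
If $\ell$ has no zero in $(0,1)$, then $J^2$ is never real there, and $\RE J$ keeps one sign. Three cases follow.

\begin{itemize}
\item[{\bf (I)}] $k\le0$, $r>0$. Equation (\ref{root}) excludes $\theta\le\pi/4$, so $\ell<0$. For small $s$, $J\simeq a_1^2s/\sqrt r$ has negative real part. Hence $\RE t_1<0$.

\item[{\bf (II)}] $r=0$. For small $s$, $J\simeq a_1^{3/2}\sqrt{s/m}$. The sign of its real part is that of $\cos(3\theta/2)$, hence of $\sin3\theta$, hence of $k$ by (\ref{root}). If $k=0$, then $\theta=\pi/3$ and $J$ is imaginary. Thus $\RE t_1$ has the sign of $k$, and vanishes only with it.

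\item[{\bf (III)}] $k\ge0$, $r<0$, $\theta>\pi/4$. Then $\ell>0$ and $\RE t_1\ne0$. This case is needed only in Section \ref{s:el}.
\end{itemize}

\subsection{Flat and open models}

For $\kappa\le0$ the model is ever-expanding, and (I) and (II) give $t_c=0$. The series (\ref{late}) is then the solution for all $t\ge0$, whatever the amounts of dust and radiation.

The error can be bounded. As $P$ has no negative coefficient, $|\dot a|\le\sqrt{P(|a|)}/|a|$. Integration along the segment from $0$ to $t$ gives $|a(t)|\le a(|t|)$ for $\RE t>0$. So $|CF|\le a(\pi)$ on $|q|=1$, and Cauchy's inequality yields
\begin{equation}\label{err}
\Big|\,a(t)-Ce^t-\sum_{n=2}^{N}c_n(Ce^t)^{1-n}\Big|\le\frac{a(\pi)\,e^{-Nt}}{1-e^{-t}},\qquad t>0 .
\end{equation}

\subsection{Closed models with $\boldsymbol{\gamma=0}$}

Here (II) gives $t_c>0$ for every ever-expanding model. However small the curvature, the late-time series diverges during an initial interval. The same holds for the series of $F^2$ used in \cite{WW}, since $F^2$ has branch points of exponent $4/3$ at the same places.

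\subsection{General case}

The divergence is removed by an Euler transformation, which is made possible by (\ref{angle}). Put
\[
R=e^{-t_c},\qquad\beta=\tanh t_c,\qquad q=\frac{(1-\beta)w}{1-\beta w}.
\]
The disc $|w|\le1$ is mapped onto the disc with diameter $[-R^2,1]$, that is, onto
\[
|q|^2\le R^2+(1-R^2)\RE q .
\]
If $R<1$, the points of this disc with $\RE q<0$ have $|q|<R$. By Theorem \ref{T1} the disc then meets the cuts only at $q=1$. If $R=1$, it is the unit disc and meets them only at their tips. In both cases the transfer theorem applies to $F$ as a function of $w$. Expanding each $q^j$ in powers of $w$, we obtain:

\begin{theorem}\label{T2}
Every ever-expanding model with $\Lambda>0$, $M>0$ and $\gamma\ge0$ is given, for all $t\ge0$, by
\begin{gather}
a(t)=Ce^t\left\{1+\sum_{n\ge2}\frac{d_n}{[\beta+(1-\beta)e^t]^n}\right\},\label{gen}\\
d_n=\sum_{j=2}^n\binom{n-1}{j-1}\beta^{\,n-j}\left(\frac{1-\beta}{C}\right)^{j}c_j ,\notag
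\end{gather}
with $C$ and $c_j$ given by (\ref{C}) and (\ref{cn}). The coefficients are $O(n^{-3/2})$, so the sum converges absolutely and uniformly on $t\ge0$. For $\kappa\le0$ one has $\beta=0$, and (\ref{gen}) reduces to (\ref{late}).
\end{theorem}

Any larger $\beta<1$ gives a smaller disc and serves as well, so an upper bound for $\RE t_1$ is enough in practice.

\subsection{Bounce and recollapse}

By Descartes' rule, a model which is not ever-expanding has two positive roots $e_3\le e_4$. If they coincide, $t(a)$ is elementary. Otherwise put $T=\int_0^{e_3}a\,da/\sqrt P$. There are two branches.

{\bf (a)} {\it Bounce at $a=e_4$, placed at $t=0$.} By (\ref{basic}) all four roots are real. Steps 2, 3 and 5 of Section \ref{s:cx} are unchanged, and the real trajectories from $a=0$ are bounded. The only cuts of $F$ thus start at $e^{-t_*}$ and its conjugate, in $\RE q<0$. Above the upper half-plane the sheet $y\sim a^2$ is simply connected, with $y$ imaginary on $(e_3,e_4)$ and negative on $(0,e_3)$. Hence $\RE t_*=\RE\int_{e_4}^0\omega=T$. Formula (\ref{gen}) therefore holds for $t\ge0$ with $\beta=\tanh T$ and $C=\lim ae^{-t}$, and $a(-t)=a(t)$.

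{\bf (b)} {\it Recollapse from $a=e_3$, placed at $t=0$.} Here the ordinary Taylor series is enough. The function $U=e_3-a$ obeys
\[
\ddot U=U-e_3+\frac{m}{2(e_3-U)^2}+\frac{r}{(e_3-U)^3},\qquad U(0)=\dot U(0)=0 .
\]
The right side has positive Taylor coefficients in $U$, the constant one being $-P'(e_3)/(2e_3^2)$. So $U(t)$ has non-negative coefficients, which this equation gives recursively. By Pringsheim's theorem \cite{FS}, the radius of convergence of such a series is its first positive singularity, here $T$. By monotone convergence the series holds on all of $[-T,T]$, from big bang to big crunch.

\section{ELEMENTARY SOLUTIONS}\label{s:el}

We now ask when $t(a)$ is elementary, that is, built in finitely many steps from algebraic functions, exponentials and logarithms. Both signs of $r$ are allowed, since by (\ref{neg}) the integral for $\Lambda<0$ is $\pm i\int\omega$ in the variable $-a$. A repeated root of $P$ makes the integral elementary. We therefore suppose the roots distinct, so that $y^2=P(a)$ is an elliptic curve. The only poles of $\omega$ are simple ones at the two points at infinity, with residues $\pm1$.

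By Liouville's theorem \cite{Ros}, if $\int\omega$ is elementary then $\omega=dh+\sum_j\lambda_j\,dh_j/h_j$, with constants $\lambda_j$ and with $h,h_j$ rational on the curve. Using a basis over $\mathbb Q$, we can regroup this as
\[
\omega=dh+\frac1N\frac{d\Phi}{\Phi}+\sum_j\mu_j\frac{dg_j}{g_j},
\]
where $N$ is a positive integer and $1,\mu_1,\mu_2,\dots$ are rationally independent. The residues of $\omega$ are integers, so the $g_j$ have no zeros or poles and are constant. Its poles are simple, so $h$ is constant. Thus $N\omega=d\Phi/\Phi$, and all periods of $N\omega$ lie in $2\pi i\mathbb Z$. Conversely, if they do, $\Phi=\exp(N\int\omega)$ is rational on the curve. This is the classical criterion:
\begin{equation}\label{crit}
t(a)\ \text{is elementary}\iff\text{all periods of $\omega$ lie in }2\pi i\,\mathbb Q .
\end{equation}
We solve it according to the number of real roots.

\subsection{No real root, or four}

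Suppose there is no real root. A large segment $[-X,X]$, closed by a semicircle, encloses two roots and lifts to a loop on the curve. Letting $X\to\infty$, the real part of its period is
\[
\int_0^\infty s\left[P(s)^{-1/2}-P(-s)^{-1/2}\right]ds,
\]
which is negative by (\ref{basic}).

Suppose there are four. Write the middle roots as $p\pm u$ and the outer ones as $-p\pm v$. Then $p\ne0$, as $P$ is not even. The loop around the middle pair has the real period
\[
2\int_0^\pi\frac{(p+u\cos\phi)\,d\phi}{\sqrt{v^2-(2p+u\cos\phi)^2}} .
\]
Pair $\phi$ with $\pi-\phi$. The term in which $u\cos\phi$ has the sign of $p$ has the larger numerator in modulus, and the smaller denominator. So the period has the sign of $p$ and is not zero.

In neither case is $t(a)$ elementary.

\subsection{Two real roots}

Now $P=[(a+p)^2-u^2][(a-p)^2+v^2]$ with $u,v>0$, and $m=2p(u^2+v^2)$ forces $p>0$. Rescale so that $p=1$. Up to scale, these quartics fill the quadrant $u,v>0$, with
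\begin{equation}\label{uv}
k=2+u^2-v^2,\qquad r=(1-u^2)(1+v^2),\qquad a_1=1+iv .
\end{equation}
Let $e=u-1$ be the larger real root. Define
\[
W=\int_e^{a_1}\omega,\qquad \nu=\frac{\IM W}{\pi},
\]
along an arc in the upper half-plane, with $y$ continued from $y>0$ on $(e,\infty)$. The loops around this arc and around its mirror image meet once on the curve, and so generate its homology. The periods of $\omega$ are thus generated by $2W$, $2\bar W$ and $2\pi i$. Criterion (\ref{crit}) becomes
\begin{equation}\label{crit2}
\RE W=0,\qquad \nu\in\mathbb Q,
\end{equation}
and the least $N$ is the denominator of $\nu$. Call $\Gamma$ the set $\RE W=0$ in the quadrant. We determine it in five steps.

\begin{enumerate}
\item {\it Real integrals.} Apply Cauchy's theorem to the upper half-plane cut along the arc, on the sheet $y\sim a^2$. There $y>0$ on the real axis outside the real roots, and $y=-i|y|$ between them. The two banks of the cut contribute $-2W$, and the large semicircle $i\pi$. With $x=a+1$, and with $x$ and $-x$ combined, we find
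\begin{gather}
2\RE W=\int_u^\infty\frac{f(x)\,dx}{\sqrt{x^2-u^2}},\qquad 2\pi\nu=\pi+\int_0^u\frac{f(x)\,dx}{\sqrt{u^2-x^2}},\label{Wint}\\
f(x)=\frac{x-1}{\sqrt{(x-2)^2+v^2}}-\frac{x+1}{\sqrt{(x+2)^2+v^2}} .\notag
\end{gather}
We need three properties of $f$ on $x\ge0$. First, $f>-2$. Second, $f>0$ for $x^2>2+v^2$, because
\[
(x-1)^2[(x+2)^2+v^2]-(x+1)^2[(x-2)^2+v^2]=4x(x^2-2-v^2).
\]
Third, $|f|\le4/v$. Indeed, with $K(x)=x/\sqrt{x^2+v^2}$ one has $0<K'\le1/v$, and $f$ is $K(x-2)-K(x+2)$ plus two terms lying between $0$ and $1/v$.

\item {\it $W$ is a local coordinate.} Simple roots depend smoothly on the coefficients, so we may use $(k,r)$ at fixed $m$ as coordinates. Suppose a real variation $(\delta k,\delta r)$ gives $\delta W=0$. Then
\[
\delta\omega=\frac{(\delta k\,a^3-\delta r\,a)\,da}{2y^3}
\]
has no residues and no periods, and is exact. Its primitive can be taken odd in $y$. It is finite at infinity and has at most simple poles at the branch points. So it equals $G/y$ with $G=G_2a^2+G_1a+G_0$, and
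\[
2G'P-GP'=\delta k\,a^3-\delta r\,a .
\]
The coefficients of $a^4$, $a^0$ and $a^2$ give in turn $G_1=0$, $mG_0=0$ and $3mG_2=0$. Hence $\delta k=\delta r=0$. It follows that $\Gamma$ is a smooth curve, closed as a subset of the quadrant, on which $\nu$ is a local coordinate.

\item {\it The ends of $\Gamma$.} On $\Gamma$ we have $u^2<2+v^2$, by the second property of $f$. A sequence on $\Gamma$ which leaves every compact subset of the quadrant thus has a subsequence of one of four types.
\begin{itemize}
\item $v\to\infty$. Then $\nu\to1/2$, by the third property.
\item $(u,v)\to(0,0)$. Then $f\to-1$ uniformly on $[0,u]$, and $\nu\to1/4$.
\item $u\to0$, $v\to v_0>0$. Since $f(0)<0$ and $f=O(1/x)$ at infinity, uniformly, $\RE W\to-\infty$. This is impossible on $\Gamma$.
\item $v\to0$, $u\to u_0\in(0,\sqrt2\,]$. The negative part of the first integral in (\ref{Wint}) stays bounded. Its positive part diverges by Fatou's lemma, because the limit of $f$ is not integrable at $x=2$. This too is impossible.
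\end{itemize}
On a component of $\Gamma$ the function $\nu$ is strictly monotonic. The component is therefore not a loop, and its two ends leave every compact set, with different limits of $\nu$. So $\nu$ maps each component bijectively onto $(1/4,1/2)$.

\item {\it There is one component.} If $N\nu$ is an integer at a point of $\Gamma$, the function $\Phi$ has a single pole, of order $N$, at one point at infinity, and a zero at the other. Hence $\Phi=A(a)+B(a)y$, with polynomials $A$ and $B$ of degrees $N$ and $N-2$, which can be taken monic. The relation $d\Phi=N\Phi\,\omega$ reads
\begin{equation}\label{AB}
A'=NaB,\qquad B'P+\tfrac12BP'=NaA .
\end{equation}
For $N=3$ and $B=a+b_0$, the $a^3$ term of the second equation gives $b_0=0$. Its $a^2$ and $a^0$ terms then give $k=r=0$. Every component contains a point with $\nu=1/3$, so every component contains this point. It does lie on $\Gamma$, since there $W=t_1=i\pi/3$. Thus $\Gamma$ is a single arc, parametrized by $\nu\in(1/4,1/2)$.

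\item {\it The signs of $k$ and $r$.} If $r>0$, then $e<0$ and
\[
\RE W=\RE t_1+\int_e^0\frac{a\,da}{\sqrt P}<\RE t_1 .
\]
If $r\le0$, the integral from $e$ to $0$ is imaginary or zero, and $\RE W=\pm\RE t_1$. By (I), (II) and (III), $\Gamma$ avoids the three sets
\[
\{k\le0,\ r>0\},\qquad\{k\ne0,\ r=0\},\qquad\{k\ge0,\ r<0,\ v>1\}.
\]
Since $k=0$ implies $v>1$, the product $kr$ vanishes on $\Gamma$ only at $\nu=1/3$. As $\nu\to1/4$ we have $(k,r)\to(2,1)$. Hence $k,r>0$ for $\nu<1/3$. As $\nu\to1/2$ we have $v\to\infty$. There $k>0$ would give $u>1$ and $r<0$ by (\ref{uv}), which is excluded. So $k<0$, and then $r<0$ as well. Hence $k,r<0$ for $\nu>1/3$.
\end{enumerate}

By (\ref{pos}) and (\ref{neg}), with $\gamma\ge0$, the first range belongs to $\Lambda>0$ and the second to $\Lambda<0$. In both $\kappa=+1$, which fixes the scale. The classification is complete:

\begin{theorem}\label{T3}
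Let $\Lambda\ne0$, $M>0$ and $\gamma\ge0$. The function $t(a)$ is elementary if and only if one of the following holds:
\begin{itemize}
\item[(a)] $P$ has a repeated root;
\item[(b)] $\kappa=\gamma=0$;
\item[(c)] the model is the point of $\Gamma$ labelled by a rational $\nu\in(\frac14,\frac12)$, $\nu\ne\frac13$.
\end{itemize}
Each such $\nu$ determines exactly one pair $(M/L,\gamma/L^2)$, with $\gamma>0$ and $\kappa=+1$, and different $\nu$ give different models. For $\nu<1/3$ the model has $\Lambda>0$ and is ever-expanding. For $\nu>1/3$ it has $\Lambda<0$.
\end{theorem}

In conformal time, the requirement that all periods be imaginary takes the form $\zeta(s_1\omega_1+s_2\omega_2)=s_1\eta_1+s_2\eta_2$, in Weierstrass notation with real $s_1,s_2$. This is the equation for the critical points of the Green function of a torus. Lin and Wang \cite{LW} studied it, in particular on rhombic tori, and its solutions for given $(s_1,s_2)$ were located in \cite{CKLW}. The arc $\Gamma$ is the counterpart of the extra critical points found there. The proof above is independent of those works. It also gives the signs in step 5, on which the physical content of Theorem \ref{T3} rests.

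\subsection{Closed forms}

Along a solution, (\ref{AB}) gives $\ddot A=N^2A$ for $\Lambda>0$, and $\ddot A=-N^2A$ for $\Lambda<0$. With the big bang at $t=0$, the models of type (c) are therefore
\begin{align}
\Lambda>0:\qquad A(a)&=A(0)\cosh Nt+\sqrt r\,B(0)\sinh Nt,\label{ch}\\
\Lambda<0:\quad\; A(-a)&=A(0)\cos Nt+\sqrt{-r}\,B(0)\sin Nt .\label{co}
\end{align}
The scale factor is thus an algebraic function of a single exponential. To compute it, write $B=\sum b_ja^j$ with $b_{N-2}=1$, and with $b_j=0$ outside $0\le j\le N-2$. The system (\ref{AB}) becomes
\begin{equation}\label{rec}
\left[\frac{N^2}{n-1}-(n-1)\right]b_{n-3}=-kn\,b_{n-1}+m\left(n+\tfrac12\right)b_n+r(n+1)\,b_{n+1}
\end{equation}
for $2\le n\le N$, together with
\[
mb_0+2rb_1=0,\qquad NA(0)=-kb_0+\tfrac32mb_1+2rb_2 .
\]

{\bf (i)} The smallest denominator with $\Lambda>0$ is that of $\nu=2/7$. With $k=1$, (\ref{rec}) gives
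\[
B=a^5-\tfrac54a^3+\tfrac23ma^2+\tfrac38(1+r)a-\tfrac{17}{60}m ,
\]
and the two remaining conditions are $20m^2=9+54r$ and $17m^2=45r(1+r)$. Their only positive solution is
\[
r=\frac{\gamma}{L^2}=\frac{1+9\sqrt{21}}{100},\qquad m^2=\frac{M^2}{L^2}=\frac{9\,(53+27\sqrt{21})}{1000}.
\]
For this closed universe with dust, radiation and $\Lambda>0$, (\ref{ch}) reads
\begin{multline}
240a^7-420a^5+280ma^4+210(1+r)a^3-238ma^2\\
=m\left[(29+65r)(\cosh7t-1)-68\sqrt r\,\sinh7t\right].
\end{multline}
At early times this gives $a^2\simeq2\sqrt r\,t$, the radiation law, and at late times $a\propto e^t$.

{\bf (ii)} The smallest denominator with $\Lambda<0$ is that of $\nu=2/5$. One checks (\ref{AB}) directly for
\[
P=x^4+4x^2+12x-8,\qquad B=x^3+3x+4,\qquad A=x^5+5x^3+10x^2+14 .
\]
This is the closed model with $M=3L/2$ and $\gamma=L^2/2$. In ordinary units, with $X=2a/L$,
\begin{equation}
14+10X^2-5X^3-X^5=14\cos\frac{5ct}{L}+8\sqrt2\,\sin\frac{5ct}{L}.
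\end{equation}

{\bf (iii)} The integral $\int x\,dx/\sqrt{x^4+10x^2-96x-71}$ is a well-known elementary test case in computer algebra, usually attributed to H.~Cohen. The values $(k,m,r)=(-10,96,-71)$ satisfy the above system with $N=8$. That integral is therefore, up to a constant factor, the cosmic time of the model $\nu=3/8$.

\section{FINAL COMMENTS}

To use present-day parameters, measure $a$ in units of $a_0$ and time in units of $1/(H_0\sqrt{\Omega_\Lambda})$. Then
\[
k=-\frac{\Omega_{\kappa0}}{\Omega_\Lambda},\qquad m=\frac{\Omega_{b0}}{\Omega_\Lambda},\qquad r=\frac{\Omega_{\gamma0}}{\Omega_\Lambda},
\]
where $\Omega_{b0}$ includes all the dust. The flat $\Lambda\gamma CDM$ universe is given at every instant by
\[
\frac{a}{a_0}=Ce^{t}-\frac{m}{6C^2}\,e^{-2t}-\frac{r}{8C^3}\,e^{-3t}-\frac{m^2}{144C^5}\,e^{-5t}+\cdots,
\]
with all coefficients given by (\ref{cn}) and the error bounded by (\ref{err}). By Theorem \ref{T3}, a flat model with both dust and radiation has an elementary $t(a)$ only if $256\,\Omega_{\gamma0}^3\Omega_\Lambda=27\,\Omega_{b0}^4$. The values used in \cite{ACM} miss this by many orders of magnitude. For them the elliptic integrals cannot be avoided in $t(a)$.

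Three limitations should be noted. The series converge geometrically at each $t>0$, but slowly near the big bang, where the radiation-plus-dust solution \cite{GR} remains the more economical approximation. For closed models with radiation, $t_c$ is given by the integral (\ref{t1}), and we have not reduced its vanishing to a simpler condition. Finally, the models of type (c) are finely tuned. Their interest lies in showing that a closed universe with all four components and no repeated root can be solved without elliptic functions, while a flat or open one with dust and radiation cannot.

\end{document}
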